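# Markovian equilibria of Dynkin games on general state spaces: existence and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Lindensjö and Neumann proved that a discounted two-player Dynkin game on a countable state space has a stationary Markovian equilibrium. We extend this to arbitrary state spaces with a transition density. Existence holds under a pointwise payoff condition, imposed only on the atomless part of the state space, which cannot be weakened. It also holds for generic payoffs and for all symmetric games. It fails in general: we construct a game with compact state space and smooth data that has no equilibrium even in time-dependent Markov strategies. Without a density, existence fails on an open set of payoffs.

## 1. Setting and results

Let $X$ be a Markov chain with kernel $\Pi$ on a measurable space $E$. Let $0<\alpha<1$, and let $f_i,g_i,h_i:E\to\mathbb R$, $i=1,2$, be measurable. We write $j=3-i$, and $|\cdot|$ is the maximum norm.

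Player $i$ observes $X$ and private independent uniform variables $\xi^i_0,\xi^i_1,\dots$. She chooses a stopping time $\tau_i$ and receives
$$J_i(x;\tau_1,\tau_2)=\mathbb E_x\big[\alpha^{\tau_i}f_i(X_{\tau_i})1_{\tau_i<\tau_j}+\alpha^{\tau_j}g_i(X_{\tau_j})1_{\tau_j<\tau_i}+\alpha^{\tau_i}h_i(X_{\tau_i})1_{\tau_i=\tau_j<\infty}\big].$$

A *Markov strategy* has the form $\tau_i=\inf\{n:\xi^i_n\le p_{i,n}(X_n)\}$ with measurable $p_{i,n}:E\to[0,1]$. It is *stationary* if $p_{i,n}$ does not depend on $n$. A *stationary equilibrium* is a stationary pair that is a Nash equilibrium, against all stopping times, from every initial state. This is the "global Markovian randomized equilibrium" of [CLN].

We use two assumptions.

**(D)** There is a probability measure $\mu$ with $\Pi(x,\cdot)\ll\mu$ for all $x$.

**(I)** There is a measurable $R:E\to[1,\infty)$ with $|f_i|,|g_i|,|h_i|\le R$, $\ \alpha\Pi R\le R$, and $\alpha^n\Pi^nR\to0$ pointwise.

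Assumption (D) is automatic for countable $E$. Assumption (I) follows from the integrability assumption of [CLN]. Indeed, let $\ell$ be the largest of the six absolute payoffs, and let $\zeta$ be independent of $X$ with $\mathbb P(\zeta=n)=(1-\alpha)\alpha^n$. That paper assumes $\mathbb E_x\sup_{n\le\zeta}\ell(X_n)<\infty$. Then $R=\sum_n\alpha^n\Pi^n(1+\ell)$ is finite and satisfies (I).

### Known results

Stationary equilibria are obtained in [CLN] for countable $E$. On general spaces they are obtained for zero-sum games and for symmetric games with $f=h$. In continuous time, Markov perfect equilibria exist for wars of attrition driven by a one-dimensional diffusion [DGM, CS]. The general stopping-game theorems [SS, SST] give history-dependent $\varepsilon$-equilibria.

For discounted stochastic games with absolutely continuous transitions, the following are known to exist:

- stationary $\varepsilon$-equilibria [N];
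- stationary equilibria with public randomization [NR];
- equilibria that also depend on the previous stage [BD, JN];
- stationary equilibria for kernels of special form, namely noisy [D] or decomposable coarser [HS] kernels.

Levy [L] and Levy and McLennan [LM] constructed stochastic games with no stationary equilibrium, with deterministic and absolutely continuous transitions respectively. These are not Dynkin games, and the example of [LM] has more than two players.

### New results

Call a payoff vector $(f_i,g_i,h_i)_{i=1,2}\in\mathbb R^6$ **critical** if
$$h_1\le g_1,\quad h_2\le g_2,\quad (h_1,h_2)\ne(g_1,g_2),\quad f_1\ne g_1,\quad f_2\ne g_2 .$$
Under (D), split $E$ into a countable union $E_a$ of atoms of $\mu$ and an atomless part $E_d$. Let $B$ be the set of states in $E_d$ whose payoff vector is critical.

**Theorem 1.** *Assume (D) and (I).*

**(a)** *A stationary equilibrium exists if $\mu(B)=0$. More generally, one exists if*
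$$\mu\{x\in B: f_1(x)=\alpha\Pi v_1(x),\ f_2(x)=\alpha\Pi v_2(x)\}=0\quad\text{for all measurable }v_1,v_2\text{ with }|v_i|\le R.\tag{1}$$

**(b)** *The bounded measurable functions, with the supremum norm, contain a dense $G_\delta$ set $\mathcal G$ with the following property. If $f_1\in\mathcal G$, a stationary equilibrium exists for every $\alpha$ and every bounded choice of the other five payoffs. If $E$ is a metric space with its Borel sets, $\mathcal G\cap C_b(E)$ is a dense $G_\delta$ in $C_b(E)$.*

**(c)** *Every symmetric game ($f_1=f_2$, $g_1=g_2$, $h_1=h_2$) has a symmetric stationary equilibrium.*

For countable $E$ we have $\mu(E_d)=0$, so (a) and (c) contain both countable-state existence theorems of [CLN].

For an uncountable example, let $X$ be a Gaussian random walk on $\mathbb R$ and let $f_1=\arctan$. For bounded $v$, the function $\Pi v$ extends to an entire function, so $\{f_1=\alpha\Pi v\}$ is countable. By (1), an equilibrium exists whatever the other five bounded payoffs are.

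**Theorem 2.** *Fix $\alpha\in(0,1)$ and any critical vector. There is a game with the following properties.*

1. *$E$ is a finite disjoint union of compact intervals and squares, and $\mu$ is the normalized sum of their Lebesgue measures.*
2. *The payoffs and the transition density are $C^\infty$, and $\Pi^5(x,\cdot)\ge c_*\mu$ for some $c_*>0$ and all $x$.*
3. *The given vector is the only critical vector that occurs.*
4. *From some initial state, no pair of Markov strategies, stationary or not, is a Nash equilibrium.*

*If the given vector satisfies $f_i<h_i<g_i$ for $i=1,2$, then property 3 can be replaced by: $f_i<h_i<g_i$ at every state.*

Thus admitting even one critical vector destroys the first assertion of Theorem 1(a). Compactness, smoothness, uniform ergodicity and the classical ordering of payoffs do not restore it.

Adding an absorbing interval for the terminated game turns this example into a stochastic game with two players, two actions each, and absolutely continuous atomless transitions. To my knowledge, it is the first two-player counterexample with absolutely continuous transitions.

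The abstract of [C] announces Markov perfect equilibria under absolute continuity. By Theorem 2, this cannot hold if "Markov" means dependence on the date and the current state only. An error in the proof of Theorem 4 of [C] is reported in [BD].

**Theorem 3.** *For every $\alpha$ there are $\varepsilon>0$ and a game with compact state space, continuous deterministic dynamics, continuous payoffs and no critical vectors, in which no stationary pair is an $\varepsilon$-equilibrium from every state. Hence no game with the same dynamics and payoffs within $\varepsilon/2$ of these has a stationary equilibrium.*

So (D) cannot be dropped from Theorem 1(a) or (b). Finally, generic existence extends to any number of players.

**Theorem 4.** *Fix finitely many players, finite action sets, a discount factor, and transitions that are absolutely continuous with respect to one probability measure. For a residual set of bounded measurable stage payoffs, the stochastic game has a stationary Markov perfect equilibrium. The same holds within the class of $N$-player stopping games satisfying (D).*

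## 2. The one-shot game

For a continuation value $w\in\mathbb R^2$, let $\Gamma(x,w)$ be the $2\times2$ game

| | 2 stops | 2 continues |
|---|---|---|
| 1 stops | $(h_1,h_2)$ | $(f_1,g_2)$ |
| 1 continues | $(g_1,f_2)$ | $w$ |

with payoffs evaluated at $x$. Put $a_i=f_i-w_i$ and $b_i=h_i-g_i$. If the stopping probabilities are $p_1,p_2$, player $i$'s gain from stopping rather than continuing is
$$D_i=(1-p_j)a_i+p_jb_i .$$
The pair $p$ is a Nash equilibrium exactly when, for both $i$, $p_i>0$ implies $D_i\ge0$ and $p_i<1$ implies $D_i\le0$.

The following is a version of the verification theorem of [CLN].

**Lemma 1.** *Assume (I). Let $v:E\to\mathbb R^2$ and $p:E\to[0,1]^2$ be measurable, with $|v|\le R$. Suppose that, for every $x$, $p(x)$ is a Nash equilibrium of $\Gamma(x,\alpha\Pi v(x))$ with payoff $v(x)$. Then $p$ is a stationary equilibrium.*

*Proof.* Let player 2 use $p_2$, and let $\tau_1$ be arbitrary. Put $\tau=\tau_1\wedge\tau_2$, and let $Y$ be player 1's realized discounted reward. It is integrable, because $\alpha^nR(X_n)$ is a nonnegative supermartingale. Set
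$$S_n=Y1_{\tau<n}+\alpha^nv_1(X_n)1_{\tau\ge n}.$$

Condition on $X$ and $\xi^1$ up to time $n$, and on $\xi^2$ up to time $n-1$. On $\{\tau\ge n\}$, the conditional mean of $S_{n+1}$ is $\alpha^n$ times the one-shot payoff of player 1's current action against $p_2(X_n)$. Hence $\mathbb E_xS_{n+1}\le\mathbb E_xS_n$, with equality if she uses $p_1$.

By (I), $\mathbb E_xS_n\to\mathbb E_xY$. So $J_1\le v_1(x)$, with equality for $p_1$. The argument for player 2 is the same. ∎

Conversely, suppose the payoffs are bounded, and let $(p_n)$ be a pair of Markov strategies. Let $V_n(x)$ be its payoff vector when play starts at date $n$ in state $x$, discounted to date $n$. By the Markov property, $V_n(x)$ is the payoff of $p_n(x)$ in $\Gamma(x,\alpha\Pi V_{n+1}(x))$.

Put $\eta_n=\mathbb P_{x_0}(X_n\in\cdot\,,\ \tau_1\wedge\tau_2\ge n)$. If player $i$ replaces only $p_{i,n}$ by $q$, her payoff from $x_0$ changes by
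$$\alpha^n\int(q-p_{i,n})\,D_i\,d\eta_n,\tag{2}$$
where $D_i$ is computed in that one-shot game.

## 3. Two lemmas

### A fixed point lemma

We use the weak topology on value functions, as in [NR]. Consider $N$ players with finite action sets, and write $\mathbf a$ for an action profile. Identify a finite game with its payoff array $\gamma=(\gamma_{\mathbf a})$, where $\gamma_{\mathbf a}\in\mathbb R^N$. Let $\mathcal N(\gamma)$ be its set of Nash payoffs.

The Nash conditions are semialgebraic. So there is a semialgebraic, hence Borel, selection $e(\gamma)\in\mathcal N(\gamma)$. Likewise, an equilibrium with prescribed payoff $y\in\mathcal N(\gamma)$ can be chosen as a Borel function of $(\gamma,y)$.

Let $r_{\mathbf a}:E\to\mathbb R^N$ and $R:E\to[1,\infty)$ be measurable. Let $Q_{\mathbf a}(x,\cdot)\ll\mu$ be nonnegative kernels with $|r_{\mathbf a}|+Q_{\mathbf a}R\le R$. Let $\mathcal V$ be the set of measurable $v:E\to\mathbb R^N$ with $|v|\le R$, and put
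$$\gamma_v(x)=\big(r_{\mathbf a}(x)+Q_{\mathbf a}v(x)\big)_{\mathbf a}.$$
In the Dynkin game, $(r_{\mathbf a},Q_{\mathbf a})=(0,\alpha\Pi)$ if both players continue, and $Q_{\mathbf a}=0$ otherwise.

Since $R\,dQ_{\mathbf a}(x,\cdot)/d\mu\in L^1(\mu)$, we have, for $v_n,v\in\mathcal V$,
$$v_n/R\to v/R\text{ weakly in }L^2(\mu)\quad\Longrightarrow\quad Q_{\mathbf a}v_n(x)\to Q_{\mathbf a}v(x)\text{ for every }x.\tag{3}$$
Every sequence in $\mathcal V$ has such a subsequence. In particular, $\{(Q_{\mathbf a}v)_{\mathbf a}:v\in\mathcal V\}$ is compact for convergence in measure.

**Lemma 2.** *For $x\in E_d$, let $\Phi(x,\cdot)$ be an upper semicontinuous correspondence on $\{\gamma_v(x):v\in\mathcal V\}$ with nonempty compact convex values in $\mathbb R^N$. Suppose that, for each $v\in\mathcal V$, the map $x\mapsto\Phi(x,\gamma_v(x))$ has a measurable selection and*
$$\Phi(x,\gamma_v(x))\subset\mathcal N(\gamma_v(x))\quad\text{for a.e. }x\in E_d.\tag{4}$$
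*Then there are $v\in\mathcal V$ and a measurable $p$ such that, for every $x$, $p(x)$ is an equilibrium of $\gamma_v(x)$ with payoff $v(x)$.*

*Proof.* Consider pairs $(u,p)$, modulo null sets, where $u:E\to[-1,1]^N$ and $p$ is a mixed action profile on $E_a$. They form a weakly compact convex subset of a product of $L^2$ spaces. With $v=Ru$, let $\Psi(u,p)$ consist of the pairs $(u',p')$ such that, almost everywhere:

- on $E_d$, $Ru'\in\Phi(x,\gamma_v(x))$;
- on $E_a$, $Ru'$ is the payoff of $p$ in $\gamma_v(x)$, and each $p_i'$ is a best reply to $p$ in that game.

The values of $\Psi$ are nonempty and convex.

Let $(u_n,p_n,u'_n,p'_n)$ lie in the graph of $\Psi$ and converge weakly to $(u,p,u',p')$. By (3), the games converge pointwise. On each atom, weak convergence is convergence of constants, so the conditions on $E_a$ pass to the limit.

By Mazur's lemma, a sequence of convex combinations of tails of $(u'_n)$ converges to $u'$ almost everywhere. For a.e. $x\in E_d$ and every $\varepsilon>0$, the points $Ru'_n(x)$ eventually lie in the closed $\varepsilon$-neighbourhood of $\Phi(x,\gamma_v(x))$. This neighbourhood is convex. Hence $Ru'(x)\in\Phi(x,\gamma_v(x))$.

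The graph is therefore weakly sequentially compact, and so weakly compact by the Eberlein–Šmulian theorem. The Kakutani–Fan–Glicksberg theorem gives a fixed point. By (4), it satisfies $v(x)\in\mathcal N(\gamma_v(x))$ outside a null set. Redefine $v=e(\gamma_v)$ on that set. This changes $\gamma_v$ nowhere. Finally, select a measurable equilibrium with payoff $v$. ∎

### A generic function avoids a whole compact family

**Lemma 3.** *Let $\nu$ be a finite atomless measure on $E$, and let $Z\subset\mathbb R^d$ be closed and Lebesgue-null. Let $\mathcal K$ be a countable union of sets of measurable maps $E\to\mathbb R^d$, each compact for convergence in $\nu$-measure. Then the bounded measurable $\theta:E\to\mathbb R^d$ satisfying*
$$\nu\{\theta-\phi\in Z\}=0\quad\text{for every }\phi\in\mathcal K$$
*form a dense $G_\delta$ for the supremum norm. If $E$ is a metric space with its Borel sets, the same holds within $C_b(E;\mathbb R^d)$.*

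*Proof.* We may assume that $\nu$ is a probability measure. By Baire's theorem, it suffices to show that
$$O=\{\theta:\nu\{\theta-\phi\in Z\}<\delta\text{ for all }\phi\in\mathcal K\}$$
is open and dense when $\mathcal K$ is compact and $\delta>0$.

*Openness.* Let $\theta_n\notin O$, with witnesses $\phi_n\in\mathcal K$, and let $\theta_n\to\theta$ in measure. Along a subsequence, $\phi_n\to\phi\in\mathcal K$. Since $Z$ is closed, the portmanteau theorem gives $\nu\{\theta-\phi\in Z\}\ge\delta$. So $O$ is open even for convergence in measure.

*Density.* Fix $\theta_0$ and $\varepsilon>0$. Choose increasing finite partitions $\mathcal P_n$ that generate a $\sigma$-algebra for which $\theta_0$ and a countable dense subset of $\mathcal K$ are measurable. Since $\nu$ is atomless, there are maps $U_n:E\to[-\varepsilon,\varepsilon]^d$ that are uniformly distributed and independent of $\mathcal P_n$.

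Suppose $\theta_0+U_n\notin O$ for all $n$, with witnesses $\phi_n$. Along a subsequence, $\phi_n\to\phi$. There are $\mathcal P_n$-measurable $Y_n$ converging in measure to $\theta_0-\phi$. By independence, the law of $Y_n+U_n$ converges to the convolution of the law of $\theta_0-\phi$ with the uniform law. The law of $\theta_0+U_n-\phi_n$ has the same limit. This limit is absolutely continuous, so it gives no mass to $Z$. That contradicts the portmanteau theorem.

Thus $\theta_0+U_n\in O$ for some $n$. In the metric case, approximate this $U_n$ in measure by continuous maps into $[-\varepsilon,\varepsilon]^d$ and use the openness just proved. ∎

We always apply Lemma 3 with $\nu=\mu(\cdot\cap E_d)$.

## 4. Existence

### Proof of Theorem 1(a)

By (3), the functions
$$\frac{f_1-\alpha\Pi v_1}{\max(f_2-\alpha\Pi v_2,\,1/n)},\qquad v\in\mathcal V,\ n\ge1,$$
form a countable union of compact sets. Lemma 3 with $Z=\{0\}$ gives a measurable $\theta:E\to[\frac12,\frac32]$ such that, for every $v\in\mathcal V$ and $w=\alpha\Pi v$,
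$$\mu\{x\in E_d: a_1=\theta a_2>0\}=0.\tag{5}$$

We now define $\Phi$ as a function of $(x,w)$. There are three cases. They depend only on $x$, because $b_1$ and $b_2$ do not involve $w$.

**Case 1: $b_1,b_2\ge0$.** Both players stopping is an equilibrium. Take $\Phi=\{(h_1,h_2)\}$.

**Case 2: $b_1b_2<0$.** Take $\Phi=\mathcal N(\Gamma(x,w))$. It is compact, upper semicontinuous, and has the selection $e$. To check convexity, say $b_1>0>b_2$.

- If $a_1\ge0$, then $p_2>0$ would force $p_1=1$ and hence $p_2=0$. So $p_2=0$ in every equilibrium.
- If $a_1<0$ and $a_2\le0$, then $p_1>0$ would force $p_2=0$ and hence $p_1=0$. So $p_1=0$ in every equilibrium.
- If $a_1<0<a_2$, the game is of matching-pennies type and has a unique equilibrium.

In the first two situations, the other probability ranges over an interval, and the payoff is affine in it. So $\Phi$ is convex.

**Case 3: $b_1,b_2\le0$, not both zero.** Let $\Delta^*(x,w)$ be the set of maximizers of $a_1q_1+\theta a_2q_2$ on the triangle $\{q_1,q_2\ge0,\ q_1+q_2\le1\}$. Take
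$$\Phi=\big\{(1-q_1-q_2)w+q_1(f_1,g_2)+q_2(g_1,f_2):q\in\Delta^*(x,w)\big\}.$$
This set is compact, convex and upper semicontinuous in $w$. The first maximizing vertex, in a fixed order, gives a measurable selection. It remains to check (4).

A maximizer $(q_1,0)$ is a Nash equilibrium, and its payoff is the corresponding point of $\Phi$. Indeed:

- if $q_1>0$, then $D_1=a_1\ge0$;
- if $q_1<1$, the maximum is zero, so $a_1,a_2\le0$ and $D_1,D_2\le0$;
- if $q_1=1$, then $D_2=b_2\le0$.

The same holds for a maximizer $(0,q_2)$.

A maximizer with $q_1q_2>0$ requires $a_1=\theta a_2\ge0$. Fix $v\in\mathcal V$ and let $w=\alpha\Pi v$. By (5) and (1), at almost every such $x\in E_d$ we have $w=(f_1,f_2)$ and the payoff vector is not critical. So $f_1=g_1$ or $f_2=g_2$. If $f_1=g_1$, then $(g_1,f_2)=w$, and the maximizer $(q_1,0)$ gives the same point of $\Phi$. The other case is symmetric. This proves (4).

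Lemmas 2 and 1 now give a stationary equilibrium. ∎

### Proof of Theorem 1(b)

Apply Lemma 3 with $Z=\{0\}$ and $\mathcal K=\{\Pi v:v\text{ bounded and measurable}\}$. Let $\mathcal G$ be the resulting set. For bounded payoffs we may take $R$ constant, and then $f_1\in\mathcal G$ implies (1). ∎

### Proof of Theorem 1(c)

Drop the player indices. For $w\in\mathbb R$, define
$$p(x,w)=\begin{cases}1,&h\ge g,\\[2pt] \dfrac{(f-w)^+}{(f-w)^++g-h},&h<g.\end{cases}$$
Then $(p,p)$ is an equilibrium of $\Gamma(x,(w,w))$. Its common payoff $y(x,w)$ is continuous in $w$.

Consider the map $u\mapsto y(\cdot,\alpha\Pi(Ru))/R$ from $\{u\in L^2(\mu):|u|\le1\}$ to itself. By (3), it sends weakly convergent sequences to pointwise convergent ones. As in Lemma 2, its graph is weakly compact, so it has a fixed point. Replacing the fixed point by its image makes the identity hold everywhere. Lemma 1 applies. ∎

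### Proof of Theorem 4

By cell decomposition, the semialgebraic selection $e$ is continuous outside a closed Lebesgue-null set $Z$ of games. Let $\Phi(\gamma)$ be the convex hull of all limits of sequences $e(\gamma_n)$ with $\gamma_n\to\gamma$. Since $e$ is locally bounded, $\Phi$ is upper semicontinuous with compact convex values. It contains $e(\gamma)$, and it equals $\{e(\gamma)\}$ outside $Z$.

Let $Q_{\mathbf a}$ be $\alpha$ times the transition kernel. Apply Lemma 3 with $\mathcal K=\{-(Q_{\mathbf a}v)_{\mathbf a}:v\text{ bounded}\}$. For a residual set of stage payoffs $r$ and every bounded $v$, we obtain $\gamma_v\notin Z$ almost everywhere on $E_d$. Thus Lemma 2 applies with constant $R$. Its conclusion is each player's Bellman optimality equation, so $p$ is a stationary equilibrium.

In a stopping game, payoffs $r_S$ are given for the nonempty sets $S$ of stopping players. Subtracting the continuation vector $w$ from all entries does not change the equilibria. Construct $e$, $Z$ and $\Phi$ as above on the space of games in which the payoff is zero when all players continue. Then use the correspondence $w+\Phi((r_S-w)_S)$ and the family $\mathcal K=\{(\alpha\Pi v)_S:v\text{ bounded}\}$. ∎

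## 5. Proof of Theorem 2

The given critical vector is placed on an interval, the *core*. The other states compute a number $\rho$ that measures, in a weak norm, how far the values on the core are from a correlated payoff $m$. The core then oscillates at frequency $1/\rho$, which brings it closer to $m$. This forces $\rho=0$, but $m$ cannot be attained without correlation.

The loss of correlation in a limit is an idea from [HRR]. Rapid oscillation also drives the example of [LM]. Using small games to do arithmetic is familiar from [DGP].

### 5.1 The core

Write the critical vector as $(F_i,G_i,H_i)_{i=1,2}$. Let $L$ be one plus the largest absolute value of its entries, and put
$$F=(F_1,F_2),\quad P^+=(F_1,G_2),\quad P^-=(G_1,F_2),\quad m=\tfrac12(P^++P^-),\quad \mathbf 1=(1,1).$$

**Lemma 4.** *There is a constant $C_0\ge0$ with the following property. Let $y$ be a Nash payoff of the one-shot game with this payoff vector and continuation $w=F+(-\delta,\delta)$, where $\delta\in\mathbb R$. Then $y\ne m$. If $\pm\delta>0$, then $|y-P^\pm|\le C_0|\delta|$.*

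*Proof.* Here $(a_1,a_2)=(\delta,-\delta)$.

Let $\delta>0$. If $p_1<1$, then $D_2<0$, so $p_2=0$ and $D_1>0$, a contradiction. Hence $p_1=1$. If $b_2<0$, then $p_2=0$. If $b_2=0$, then $b_1<0$, and $D_1\ge0$ gives $p_2\le\delta/|b_1|$. In both cases the estimate holds and $y_2=G_2\ne m_2$. The case $\delta<0$ is symmetric.

If $\delta=0$, then $p_1p_2>0$ would force $b_1,b_2\ge0$. So $p_j=0$ for some $j$, and then $y_i=F_i\ne m_i$. ∎

For $s,t\in[0,1]$, let
$$k(s,t)=\frac{e^{st}}{\int_0^1e^{su}\,du},\qquad Kv(s)=\int_0^1k(s,t)v(t)\,dt .$$
Let $\lambda$ range over the two vectors $(1,2)/(8L)$ and $(2,1)/(8L)$. Put $C_1=3\pi L+C_0$ and $c=1/(2C_1^2)$. For measurable $v:[0,1]\to[-L,L]^2$, define
$$\rho(v)=c\sum_\lambda\int_0^1\big(\alpha\lambda\cdot K(v-m)(s)\big)^2\,ds .$$

**Lemma 5.** *(i) We have $0\le\rho(v)\le\frac12$, and $\rho(v)=0$ only if $v=m$ almost everywhere.*

*(ii) Let $r>0$. Suppose that, for both signs, $|v(t)-P^\pm|\le C_0r$ for a.e. $t$ with $\pm\sin(t/r)>0$. Then $\rho(v)\le r^2$.*

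*Proof.* (i) Each integrand is at most $1$, so $\rho\le2c\le\frac12$. If $\rho(v)=0$, then $K(v-m)=0$, because the two vectors $\lambda$ are linearly independent. So the entire function $s\mapsto\int_0^1 e^{st}(v(t)-m)\,dt$ vanishes. All moments of $v-m$ vanish, and hence $v=m$ almost everywhere.

(ii) Let $S(t)=\int_0^t\operatorname{sgn}\sin(u/r)\,du$, so that $0\le S\le\pi r$. Integration by parts gives
$$KS'(s)=k(s,1)S(1)-\int_0^1\partial_tk(s,t)S(t)\,dt .$$
Both terms on the right lie in $[0,3\pi r]$, since $0<k<3$ and $\partial_tk\ge0$. Also $v-m$ differs from $S'\,(P^+-P^-)/2$ by at most $C_0r$ almost everywhere. Hence $|K(v-m)|\le C_1r$, and $\rho(v)\le2cC_1^2r^2=r^2$. ∎

Define also
$$\sigma(t,u)=c_0(1-u)e^{-1/u}\sin(t/u),\qquad\sigma(t,0)=0 .$$
This function is $C^\infty$ on $[0,1]^2$. Choose $c_0>0$ so that $|\partial_u\sigma|\le1$. Then $|\sigma(t,u)|\le u$ and $\sigma(t,1)=0$.

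### 5.2 Solo states and blocks

A large constant $M\ge L$ with $\alpha(M+2)<M$ is fixed below. Every state outside the core is a *solo state*. It has an *owner* $i$ and a *stopping vector* $y\in[-2M,M]^2$. Its payoffs are
$$f_i=g_i=h_i=y_i,\qquad f_j=-2M-2,\quad h_j=-2M-1,\quad g_j=y_j .$$
Such a state is not critical. For the last sentence of Theorem 2, use $h_i=y_i+1$ and $g_i=y_i+2$ instead. The rest of the proof is the same in both versions.

All payoffs lie in $[-2M-2,M+2]$. So every continuation vector $w$, under any strategies, lies in $(-2M,M)^2$. At a solo state, continuing is therefore strictly dominant for the non-owner. Consequently, in a one-shot equilibrium,
$$\text{the owner stops and the payoff is }y\text{ if }y_i>w_i;\qquad\text{nobody stops and the payoff is }w\text{ if }y_i<w_i.\tag{6}$$

A *scale* is a map $\Lambda:\mathbb R^2\to\mathbb R^2$ that acts on each coordinate by a strictly increasing affine function. A *block* with scale $\Lambda$ and *transfers* $\beta_1,\beta_2\in C^\infty[0,1]$ is a copy of $\{1,2\}\times[0,1]$. Its state $(i,u)$ is a solo state with owner $i$ and stopping vector given by
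$$(\Lambda y)_i=u,\qquad(\Lambda y)_j=\beta_j(u).$$

All states of a block have the same next-state law, and hence the same continuation $w$. Suppose that $z=\Lambda w$ lies in $[0,1]^2$ and that (6) holds almost everywhere. Then the uniform average $\bar V$ of the payoff over the block satisfies
$$(\Lambda\bar V)_i=\frac12\Big[\frac{1+z_i^2}2+z_1z_2+\int_{z_j}^1\beta_i(u)\,du\Big].$$
The first term is $\int_0^1\max(u,z_i)\,du$, from the states owned by $i$. The other two come from the states owned by $j$. We use two special cases.

**(S)** If $\beta_1(u)=\beta_2(u)=-u$, then $\Lambda\bar V=\frac14(z_1+z_2)^2\,\mathbf 1$.

**(F)** Let $\chi:[0,1]\to\mathbb R^2$ be smooth with $\chi(1)=\mathbf 1$. If $\beta_i(u)=3u-2\chi_i'(u)$ and $z_1=z_2$, then $\Lambda\bar V=\chi(z_1)$.

### 5.3 The game

Put $\Lambda_\lambda y=(\lambda_1y_1+\frac12,\ \lambda_2y_2+\frac12)$. The state space is the disjoint union of the following parts.

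**Layer 1.** For each $\lambda$ there are two sets, made of blocks with scale $\Lambda_\lambda$ and transfers $-u$.

- $A_\lambda$ is a family of blocks indexed by $s\in[0,1]$, so it consists of two squares. Block $s$ jumps to the core with density $k(s,\cdot)$.
- $A'_\lambda$ is a single block. It jumps to the core with density $\int_0^1k(s,\cdot)\,ds$.

**Layer 2.** Put $m_\lambda=1+\alpha\lambda\cdot m$ and
$$\psi_{A_\lambda}(z)=4cz,\qquad\psi_{A'_\lambda}(z)=c\,(m_\lambda^2-4m_\lambda\sqrt z).$$
For each of the four sets $A$ of layer 1, with its vector $\lambda$, there is one block that jumps uniformly to $A$. Its scale is $y\mapsto\Lambda_\lambda(y/\alpha)$. Its transfers are as in (F), with $\chi$ chosen so that
$$\chi(z)=\Lambda_\lambda\big(4\alpha^{-2}\psi_A(z)\mathbf 1\big)\quad\text{for }z\in[\tfrac1{16},\tfrac9{16}].$$

**Layer 3.** There are two blocks, indexed by $\epsilon=\pm1$. They have the identity scale and transfers $\beta_1(u)=3u-\epsilon$ and $\beta_2(u)=3u+\epsilon$. They jump uniformly to layer 2.

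The stopping vectors defined so far do not depend on $M$. Choose $M\ge4L/\alpha$ that bounds all of them and satisfies $\alpha(M+2)<M$. Put
$$\kappa=\frac1{2M+3},\qquad d=\frac{F/\alpha-\kappa\mathbf 1}{1-\kappa}.$$
Then $2|d|\le M$.

**Exit set.** This consists of two unit intervals of solo states. On the $i$-th, the owner is $i$, and $y_i=M$, $y_j=2d_j-M$. The next state has law $\mu$.

**Waiting interval $W$.** This is a unit interval of solo states with owner 1 and $y=(-2M,0)$. The next state has law $\mu$.

**Core.** This is a copy of $[0,1]$ carrying the given critical vector. From $t$, with probability $1-\kappa$, the chain jumps uniformly to the exit set. With probability $\kappa$, it jumps to layer 3, where the state $(\epsilon,i,u)$ has conditional density
$$\tfrac14\big(1-\epsilon\,\partial_u\sigma(t,u)\big).\tag{7}$$

Properties 1 and 3 and smoothness hold by construction. From any state, the chain reaches $W$ or the exit set within four steps with probability at least $1-\kappa$. Hence $\Pi^5(x,\cdot)\ge(1-\kappa)\mu(W)^4\mu$, which completes property 2.

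### 5.4 There is no Markov equilibrium

Suppose that a Markov pair $(p_n)$ is a Nash equilibrium from some $x_0\in W$. Define $V_n$ and $\eta_n$ as in Section 2.

**Step 1: one-shot equilibrium almost everywhere.** By (2), $p_n(x)$ is an equilibrium of $\Gamma(x,\alpha\Pi V_{n+1}(x))$ for $\eta_n$-a.e. $x$. By (6), nobody stops at such a point of $W$. So $\eta_{n+1}\ge\eta_n(W)\mu$, and by induction $\eta_n\ge\mu(W)^{n-1}\mu$ for $n\ge1$. Thus the one-shot equilibrium conditions hold $\mu$-almost everywhere at every date $n\ge1$. From now on $n\ge1$.

**Step 2: a bound on the core.** On the exit set the owner stops, so the average payoff there is $d$. The continuation at the core state $t$ at date $n$ is therefore
$$w_n(t)=F+\alpha\kappa\big(Y_{n+1}(t)-\mathbf 1\big),\tag{8}$$
where $Y_{n+1}(t)$ is the mean of $V_{n+1}$ under (7). Since $|Y_{n+1}|\le2M+2$, we get $|w_n-F|\le1$. Hence $|V_n|\le L$ on the core. Let $v_n$ be the restriction of $V_n$ to the core, and put $\rho_n=\rho(v_n)\in[0,\frac12]$.

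**Step 3: layers 1 and 2 compute $\rho$.** Put $\varphi_\lambda(s)=\alpha\lambda\cdot Kv_{n+4}(s)$, which lies in $[-\frac12,\frac12]$.

At date $n+3$, the scaled continuation of every block in layer 1 lies in $[\frac14,\frac34]^2$. By (S) and Fubini's theorem, the scaled average of $V_{n+3}$ over each set $A$ is $z_A\mathbf 1$, where
$$z_{A_\lambda}=\frac14\int_0^1(1+\varphi_\lambda)^2\,ds,\qquad z_{A'_\lambda}=\frac14\Big(1+\int_0^1\varphi_\lambda\,ds\Big)^2 .$$
Both numbers lie in $[\frac1{16},\frac9{16}]$.

At date $n+2$, the layer 2 block attached to $A$ has scaled continuation $z_A\mathbf 1$. By (F), its average payoff is $4\alpha^{-1}\psi_A(z_A)\mathbf 1$.

At date $n+1$, the continuation in layer 3 is therefore
$$\sum_A\psi_A(z_A)\,\mathbf 1=c\sum_\lambda\int_0^1(1+\varphi_\lambda-m_\lambda)^2\,ds\;\mathbf 1=\rho_{n+4}\,\mathbf 1 .$$

**Step 4: layer 3 produces the oscillation.** Write $r=\rho_{n+4}$. By (6), the payoff at $(\epsilon,i,u)$ is almost everywhere a sum of two terms.

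The first is the payoff in a block with transfers $3u$. It does not depend on $\epsilon$, and $(i,u)$ is uniformly distributed under (7). By (F) with $\chi\equiv\mathbf 1$, its mean is $\mathbf 1$.

The second is $1_{u>r}\,(0,\epsilon)$ for $i=1$ and $1_{u>r}\,(-\epsilon,0)$ for $i=2$. We have
$$\sum_{\epsilon=\pm1}\frac14\int_r^1\epsilon\big(1-\epsilon\,\partial_u\sigma(t,u)\big)\,du=\frac{\sigma(t,r)}2 .$$
So $Y_{n+1}(t)=\mathbf 1+\frac12\sigma(t,r)(-1,1)$, and (8) becomes
$$w_n(t)=F+(-\delta_n(t),\delta_n(t)),\qquad\delta_n(t)=\frac{\alpha\kappa}2\,\sigma(t,\rho_{n+4}).$$

**Step 5: contradiction.** By Lemma 4, $v_n(t)\ne m$ almost everywhere. Lemma 5(i) gives $\rho_n>0$ for every $n\ge1$.

Hence $\delta_n(t)$ has the sign of $\sin(t/\rho_{n+4})$, and $|\delta_n(t)|\le\rho_{n+4}$. Lemmas 4 and 5(ii) give
$$\rho_n\le\rho_{n+4}^2\qquad(n\ge1).$$
Iterating, $0<\rho_1\le(1/2)^{2^l}$ for every $l$, which is impossible. ∎

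## 6. Proof of Theorem 3

As in the deterministic example of [L], the obstruction is measurability.

Let $\Omega=\{0,1\}^{\mathbb N_0}$, with left shift $T$ and fair-coin measure $\nu$, and let $E=\Omega\times\{1,2\}$. Fix $\alpha^2<t_0<t_1<\alpha$. Player $i$ is the owner of the states $(\omega,i)$.

| State | Next state | Owner's payoffs | Non-owner's payoffs |
|---|---|---|---|
| $(\omega,1)$ | $(T\omega,2)$ | $f_1=g_1=h_1=t_{\omega_0}$ | $g_2=-1$, $f_2=h_2=-2$ |
| $(\omega,2)$ | $(\omega,1)$ | $f_2=g_2=h_2=-t_0$ | $g_1=1$, $f_1=h_1=-2$ |

No state is critical.

Suppose that a stationary pair $p$, with payoff $V$, is a $\delta^2$-equilibrium from every state. Here $\delta$ is small in terms of $\alpha,t_0,t_1$, and the implied constants below depend only on these three numbers.

Call a probability *high* if it is at least $1-\delta$, and *low* if it is at most $\delta$. By (2) with $n=0$, $p_i$ is high where $D_i\ge\delta$ and low where $D_i\le-\delta$.

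The non-owner has $a_j\le-2+2\alpha$ and $b_j\le-1$, so her probability is always low. The total discounted probability of a stop by a non-owner is then at most $\delta/(1-\alpha)$. It follows that $|V|\le1+O(\delta)$. For the owner, $D_i=a_i+O(\delta)$.

Let $T\omega'=\omega$. We make three observations.

1. Suppose $p_1(\omega,1)$ is high. Then $V_2(\omega,1)=-1+O(\delta)$, so $a_2=\alpha-t_0+O(\delta)$ at $(\omega,2)$. Hence $p_2(\omega,2)$ is high and $V_1(\omega,2)=1+O(\delta)$. At $(\omega',1)$ we get $a_1\le t_1-\alpha+O(\delta)$. So $p_1(\omega',1)$ is low.

2. Suppose $p_1(\omega,1)$ is low. Then $V_2(\omega,1)\ge-\alpha-O(\delta)$, so $a_2\le\alpha^2-t_0+O(\delta)$ at $(\omega,2)$. Hence $p_2(\omega,2)$ is low and $V_1(\omega,2)\le\alpha+O(\delta)$. At $(\omega',1)$ we get $a_1\ge t_0-\alpha^2-O(\delta)$. So $p_1(\omega',1)$ is high.

3. For the two preimages $\omega'$ of $\omega$, the values of $a_1$ at $(\omega',1)$ differ by $t_1-t_0$. So for at least one of them, $p_1(\omega',1)$ is high or low.

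Let $\Omega_+$, $\Omega_-$ and $\Omega_0$ be the sets where $p_1(\cdot,1)$ is high, low, or neither. By observations 1 and 2, $T^{-1}\Omega_\pm\subset\Omega_\mp$, so $T$ maps $\Omega_0$ into itself. By observation 3, each point has at most one preimage in $\Omega_0$. Thus $\nu(\Omega_0)\le\frac12\nu(\Omega_0)$, and $\Omega_0$ is null.

It follows that $T^{-1}\Omega_\pm=\Omega_\mp$ modulo null sets. So $\Omega_+$ is $T^2$-invariant and has measure $\frac12$. This contradicts the ergodicity of $T^2$, and proves the first assertion with $\varepsilon=\delta^2$.

Changing all payoffs by at most $\varepsilon/2$ changes every $J_i$ by at most $\varepsilon/2$. This gives the second assertion. ∎
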